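# Approximately proper equivalence relations, Bratteli diagrams, and the choice of measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel and Lopes associate a C\*-algebra to an approximately proper equivalence relation equipped with conditional expectations. We prove that, on any compact metrizable space, this algebra depends on the expectations only through their supports. When the space is totally disconnected and the supports are full, it is the AF-algebra of a Bratteli diagram which we read off the relations. The classes may be infinite and the quotient maps may branch. For tail-equivalence we recover a theorem of Exel and Renault. The same method shows that the full and reduced C\*-algebras of a second countable, locally compact, Hausdorff groupoid are independent of the Haar system up to isomorphism.

## 1. Introduction and statement of the results

Let $X$ be a compact metrizable space and let $\mathcal R=\{R_n\}_{n\ge0}$ be an increasing sequence of equivalence relations on $X$, where $R_0$ is equality. We assume that each quotient $X_n=X/R_n$ is Hausdorff, so that $\bigcup_nR_n$ is approximately proper. Write $p_n:X_{n-1}\to X_n$ for the canonical map, and regard $A_n=C(X_n)$ as a subalgebra of $A=C(X)$.

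A *system of expectations* is a sequence $\mathcal E=\{E_n\}_n$ of conditional expectations of $A$ onto the $A_n$ such that $E_{n+1}E_n=E_{n+1}$. Following [EL], let $\mathcal T(\mathcal R,\mathcal E)$ be the universal unital C\*-algebra generated by $A$ and projections $1=\hat e_0\ge\hat e_1\ge\cdots$ satisfying
$$\hat e_na\hat e_n=E_n(a)\hat e_n,\qquad a\in A.$$
Let $\hat K_n$ be the closed span of $A\hat e_nA$, and put $\mathcal T_n=\hat K_0+\dots+\hat K_n$. The *redundancy ideal* is generated by the sets $\{b\in\mathcal T_n:b\hat K_n=0\}$. The quotient by this ideal is $C^*(\mathcal R,\mathcal E)$, and $e_n$ denotes the image of $\hat e_n$. The expectations in [EL] are faithful, but these definitions make sense without that assumption.

For $x\in X$, the state $a\mapsto E_n(a)(x)$ is given by a probability measure $\nu_{n,x}$ on the class $R_n(x)$.

**1.1. Definition.** Two systems *have the same supports* if their measures $\nu_{n,x}$ have the same closed support, for all $n$ and $x$. A system is *fully supported* if this support is always $R_n(x)$.

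Our Bratteli diagram will be built from the following partitions. Fix a metric on each $X_n$.

**1.2. Proposition.** *Suppose that $X$ is totally disconnected and that every $p_n$ is open. Then there are finite partitions $P_n^N$ of $X_n$ into nonempty clopen sets, for $0\le n\le N$, such that*

(i) *$P_0^0=\{X\}$, and $P_n^{N+1}$ refines $P_n^N$,*

(ii) *for each $n$, the mesh of $P_n^N$ tends to zero as $N\to\infty$,*

(iii) *if $n<N$, then $p_{n+1}$ maps each member of $P_n^N$ onto a member of $P_{n+1}^N$.*

*Proof.* The $p_n$ are open and closed, so they preserve clopen sets, and every $X_n$ has a clopen basis. Suppose that the $P_n^{N-1}$ have been chosen. For $n\le N$, take a clopen partition $Q_n$ of $X_n$ of mesh less than $1/N$, refining $P_n^{N-1}$ if $n<N$. By refining $Q_1,\dots,Q_N$ in turn, we arrange that $p_{n+1}(U)$ is a union of members of $Q_{n+1}$ for every $U\in Q_n$.

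Put $P_N^N=Q_N$. Going backwards, let $P_n^N$ consist of the nonempty sets $U\cap p_{n+1}^{-1}(W)$ with $U\in Q_n$ and $W\in P_{n+1}^N$. Such a set is mapped onto $W$, because $P_{n+1}^N$ refines $Q_{n+1}$. ∎

A member $U$ of $P_n^N$, labelled by $n$ and $N$, will be called a *cell of depth $n$ and stage $N$*. If $n<N$, we write $U^+$ for the cell $p_{n+1}(U)$ of the same stage. Given a cell $W$ of stage $N+1$, let $c(U,W)$ be the number of cells $U'\in P_n^{N+1}$ such that $U'\subseteq U$ and $W$ is one of $U',U'^+,U'^{++},\dots$

**1.3. Definition.** The vertices at level $N$ of the Bratteli diagram $\mathcal D(\mathcal R)$ are the cells $U\in P_n^N$ such that either $n=N$, or $n<N$ and $p_{n+1}$ is not injective on $U$. The number of edges from such a $U$ to a vertex $W$ at level $N+1$ is
$$c(U,W)\quad\text{if }n=N,\qquad\qquad c(U,W)-c(U^+,W)\quad\text{if }n<N.$$

These numbers are nonnegative, since every cell of $P_{n+1}^{N+1}$ inside $U^+$ is the image of a cell inside $U$.

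Suppose, for example, that $\mathcal R$ is tail-equivalence on the path space of a Bratteli diagram $\mathcal D$ [Br], with the conventions of [ER]. Then $X_n$ is the space of infinite paths starting at level $n$, and we may take for $P_n^N$ the cylinders of the finite paths from level $n$ to level $N$. For $n<N$ the map $p_{n+1}$ is injective on each of them, so $\mathcal D(\mathcal R)=\mathcal D$.

In this example, with uniform measures on the classes, Exel and Renault [ER] proved that $C^*(\mathcal R,\mathcal E)$ is the AF-algebra of $\mathcal D$. The published version of their paper treats quotient maps which are local homeomorphisms, and identifies the algebra with that of the étale groupoid $\bigcup_nR_n$. These are results about expectations of finite index. Beyond finite index, Bardadyn, Kwaśniewski and Lebedev [BKL] describe the spectra of the core subalgebras associated to transfer operators for countable-to-one maps. The additional representations they find at irregular points are the counterpart of our vertices with $n<N$.

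Our main result has no hypothesis on the index or on the size of the classes.

**1.4. Theorem.** *Let $X$ and $\mathcal R$ be as in the first paragraph.*

(a) *If $\mathcal E$ and $\mathcal E'$ have the same supports, then*
$$\mathcal T(\mathcal R,\mathcal E)\cong\mathcal T(\mathcal R,\mathcal E')\quad\text{and}\quad C^*(\mathcal R,\mathcal E)\cong C^*(\mathcal R,\mathcal E').$$

(b) *Suppose that $X$ is totally disconnected. Then a fully supported system exists if and only if every $p_n$ is open. For every such system $\mathcal E$, the algebra $C^*(\mathcal R,\mathcal E)$ is isomorphic to the AF-algebra of $\mathcal D(\mathcal R)$.*

Part (b) covers the orbit relations of an increasing sequence of finite groups acting on the Cantor set, freely or not. It also covers tail-equivalence over any compact, metrizable, totally disconnected alphabet. In (a) the measures may be mutually singular. We shall see in (4.6) that the hypothesis on supports cannot be replaced by faithfulness, and that the isomorphism cannot in general preserve $C(X)$.

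For groupoids, the choice corresponding to $\mathcal E$ is that of a Haar system. Different Haar systems give Morita equivalent algebras, by [MRW] in the full case and [SW] in the reduced case. Isomorphism is known for transitive groupoids [MRW], for locally transitive groupoids, and for proper principal groupoids whose associated Hilbert bundles have continuous bases [Bu]. To our knowledge the general question has remained open. Our method answers it.

**1.5. Theorem.** *Let $\lambda$ and $\mu$ be Haar systems on a second countable, locally compact, Hausdorff groupoid $G$. Then*
$$C^*(G,\lambda)\cong C^*(G,\mu)\quad\text{and}\quad C_r^*(G,\lambda)\cong C_r^*(G,\mu).$$

Multiplying the measures by a continuous positive density is well known to leave these algebras unchanged. We show that any system can be approximated by such multiples of any other. We then show that a density which moves the measures only slightly is approximately implemented by a unitary, however large the density may be. An approximate intertwining in the manner of Elliott [El] finishes the proof.

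A similar use of almost central unitaries appears in the work of Kishimoto, Ozawa and Sakai on pure states [KOS]. The case of (1.4.a) in which $R_1$ has a single class can be deduced from Voiculescu's theorem [V].

## 2. Reflections and intertwining

This section contains the two general lemmas on which both theorems rest. For a C\*-algebra $B$ we put $B_\infty=\ell^\infty(B)/c_0(B)$, and we embed $B$ in $B_\infty$ as the constant sequences.

Two vectors of equal length with real inner product are exchanged by the reflection along their difference. The first lemma is a C\*-algebraic form of this fact.

**2.1. Lemma.** *Let $B$ be a unital C\*-algebra and let $C$ be a separable C\*-subalgebra containing $1$. For $i$ in a countable set, let $x_i\in B$ and let $(y_{i,k})_k$ be a bounded sequence in $B$. Suppose that, for all $i,j$ and all $c\in C$,*
$$\lim_k y_{i,k}^*\,c\,y_{j,k}=x_i^*cx_j,\qquad\text{and}\qquad x_i^*c\,y_{j,k}=y_{i,k}^*\,c\,x_j\ \text{ for all }k.$$
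*Then there are unitaries $V_k\in B$ such that $\|V_kx_i-y_{i,k}\|\to0$ for all $i$, and $\|V_kc-cV_k\|\to0$ for all $c\in C$.*

*Proof.* Let $y_i\in B_\infty$ be the class of $(y_{i,k})_k$, and put $u_i=x_i+y_i$ and $d_i=x_i-y_i$. The hypotheses give
$$d_i^*cu_j=(x_i^*cx_j-y_i^*cy_j)+(x_i^*cy_j-y_i^*cx_j)=0.$$
Let $J$ be the C\*-algebra generated by the elements $cd_id_i^*c'$, with $c,c'\in C$. Then $Ju_j=0$ for all $j$, and $J$ is an ideal in the separable C\*-algebra $C+J$. By [A], $J$ has an approximate unit $(h_l)_l$ of positive contractions with $h_lc-ch_l\to0$ for all $c\in C$.

Since $d_id_i^*\in J$, we have $h_ld_i\to d_i$. By polynomial approximation, $\varphi(h_l)d_i\to\varphi(1)d_i$ for every $\varphi\in C[0,1]$. The unitaries $U_l=\exp(\pi\sqrt{-1}\,h_l)$ therefore satisfy
$$U_lu_i=u_i,\qquad U_ld_i\to-d_i,\qquad U_lc-cU_l\to0.$$
In particular $U_lx_i\to(u_i-d_i)/2=y_i$.

Lifting $h_l$ to a self-adjoint sequence, we represent $U_l$ by a sequence of unitaries $(U_{l,k})_k$. Only countably many conditions have to be met, so we may take $V_k=U_{l(k),k}$, where $l(k)\to\infty$ sufficiently slowly. ∎

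For the second lemma, suppose that we are given

- a metrizable space $\Lambda$ with an equivalence relation $\sim$,
- a countable \*-algebra $\mathcal F$ over $\mathbb Q(\sqrt{-1})$,
- for each $\lambda\in\Lambda$, a C\*-algebra $B_\lambda$ and a \*-homomorphism $\pi_\lambda:\mathcal F\to B_\lambda$ with dense range,
- a possibly empty set $\mathcal P\subseteq\mathcal F$ which every $\pi_\lambda$ maps to projections.

Call an isomorphism $\theta:B_\mu\to B_\lambda$ *marked* if $\theta(\pi_\mu(q))$ is Murray–von Neumann equivalent to $\pi_\lambda(q)$ for all $q\in\mathcal P$. A composition of marked isomorphisms is marked.

**2.2. Lemma.** *Assume that*

(i) *every equivalence class is dense in $\Lambda$,*

(ii) *the functions $\lambda\mapsto\|\pi_\lambda(x)\|$, for $x\in\mathcal F$, are either all upper semicontinuous or all lower semicontinuous,*

(iii) *if $\lambda_k\to\lambda$, with $\lambda_k\sim\lambda$ for all $k$, and if $F\subseteq\mathcal F$ is finite, then there are marked isomorphisms $\theta_k:B_{\lambda_k}\to B_\lambda$, one for each $k$, with $\theta_k(\pi_{\lambda_k}(x))\to\pi_\lambda(x)$ for $x\in F$.*

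*Then for all $\lambda,\mu\in\Lambda$ there is a marked isomorphism $B_\mu\to B_\lambda$.*

*Proof.* If $\mu\sim\lambda$, this follows from (iii) applied to the sequence $\mu,\lambda,\lambda,\dots$

In general, put $C_j=B_\lambda$ for even $j$ and $C_j=B_\mu$ for odd $j$. Fix an enumeration of $\mathcal F$ and a dense sequence in each of these two algebras. We shall choose points $\lambda_j$, equivalent to $\lambda$ for even $j$ and to $\mu$ for odd $j$, together with marked isomorphisms $\alpha_j:B_{\lambda_j}\to C_j$. We shall also choose increasing finite sets $F_j\subseteq\mathcal F$ and decreasing open sets $O_j\ni\lambda_j$. Writing $\rho_j=\alpha_j\pi_{\lambda_j}$, we require the following.

1. The set $F_j$ contains the first $j$ elements of $\mathcal F$, and the first $j$ terms of the dense sequence in $C_j$ lie within $2^{-j}$ of $\rho_j(F_j)$.
2. If $\kappa\in O_j$ and $\kappa\sim\lambda_j$, there is a marked isomorphism $\theta:B_\kappa\to B_{\lambda_j}$ with $\|\theta\pi_\kappa(x)-\pi_{\lambda_j}(x)\|<2^{-j}$ for $x\in F_j$.
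3. If $\kappa\in O_j$ and $x\in F_j$, then $\|\pi_\kappa(x)\|<\|\pi_{\lambda_j}(x)\|+2^{-j}$. In the lower semicontinuous case the two norms are interchanged.

At step $j\ge0$, use (i) to choose $\lambda_j\in O_{j-1}$ in the required class, where $O_{-1}=\Lambda$. For $j=0,1$, take any marked isomorphism $\alpha_j$. For $j\ge2$ we have $\lambda_j\in O_{j-2}$, and we put $\alpha_j=\alpha_{j-2}\theta$, with $\theta$ given by (2) at step $j-2$. Next choose $F_j$ as in (1). Every sufficiently small neighborhood $O_j\subseteq O_{j-1}$ of $\lambda_j$ satisfies (3) by (ii). It also satisfies (2), since a sequence of counterexamples tending to $\lambda_j$ would contradict (iii).

By construction, $\|\rho_{j+2}(x)-\rho_j(x)\|<2^{-j}$ for $x\in F_j$. Hence the even and the odd $\rho_j$ converge pointwise to \*-homomorphisms $\rho:\mathcal F\to B_\lambda$ and $\rho':\mathcal F\to B_\mu$. On $F_j$, the map $\rho_j$ is within $2^{1-j}$ of the corresponding limit, so both limits have dense range by (1).

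Applying (3) with $\kappa=\lambda_{j+1}$, first along even $j$ and then along odd $j$, gives $\|\rho(x)\|=\|\rho'(x)\|$. Thus $\rho'(x)\mapsto\rho(x)$ extends to an isomorphism $B_\mu\to B_\lambda$.

Finally, for $q\in\mathcal P$, the projection $\rho(q)$ is a limit of projections equivalent to $\pi_\lambda(q)$, and so is itself equivalent to $\pi_\lambda(q)$. Likewise $\rho'(q)$ is equivalent to $\pi_\mu(q)$. The isomorphism is therefore marked. ∎

## 3. Changing the conditional expectations

We now prove (1.4.a) by applying (2.2) to the algebras $\mathcal T(\mathcal R,\mathcal E)$. The defining relations imply that $\hat e_n$ commutes with $A_n$, and that
$$\hat e_ma\hat e_n=E_m(a)\hat e_n,\qquad m\le n,\ a\in A.\tag{3.1}$$
Consequently $\hat K_m\hat K_n\subseteq\hat K_{\max(m,n)}$, and the $\mathcal T_n$ are increasing C\*-subalgebras with dense union. We first describe the redundancy ideal in a way that marked isomorphisms will respect.

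**3.2. Lemma.** *Let $I_n$ be the closed ideal generated by $\hat e_n$, and let $I_n^\perp$ be its annihilator. The redundancy ideal is the closure of $\bigcup_nI_n^\perp$.*

*Proof.* By (3.1), $I_n$ is the closed span of the $\hat K_m$ with $m\ge n$. For such $m$ we have $a\hat e_mb=(a\hat e_n)(\hat e_mb)$. So an element annihilates $\hat K_n$ if and only if it annihilates $I_n$, and the redundancy ideal is generated by the sets $\mathcal T_n\cap I_n^\perp$. The $I_n^\perp$ are increasing closed ideals, which gives one inclusion.

Conversely, like any closed ideal, $I_n^\perp$ is the closure of the union of its intersections with the $\mathcal T_m$. For $m\ge n$ these lie in $\mathcal T_m\cap I_m^\perp$. ∎

Given $\mathcal E$, let $L_n:A_{n-1}\to A_n$ be the restriction of $E_n$. Then $E_n=L_n\cdots L_1$, and any sequence of conditional expectations $L_n:A_{n-1}\to A_n$ defines a system by this formula.

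A *density* for $\mathcal E$ is a sequence $f=(f_n)_{n\ge1}$ of strictly positive functions $f_n\in A_{n-1}$ with $L_n(f_n)=1$. The expectations $L_n^f(a)=L_n(f_na)$ define a system $\mathcal E^f$, for which
$$E_n^f(a)=E_n(w_n^2a),\qquad\text{where }w_n=(f_1\cdots f_n)^{1/2}\text{ and }w_0=1.$$
In particular $\mathcal E^f$ has the same supports as $\mathcal E$. The next computation parallels the construction of gauge automorphisms in [EL: Section 5].

**3.3. Lemma.** *There is an isomorphism $\sigma_f:\mathcal T(\mathcal R,\mathcal E^f)\to\mathcal T(\mathcal R,\mathcal E)$ which fixes $A$ and sends $\hat e_n$ to $w_n\hat e_nw_n$. This projection is equivalent to $\hat e_n$.*

*Proof.* Put $v_n=w_n\hat e_n$. This element commutes with $A_n$, and
$$v_n^*av_n=E_n^f(a)\hat e_n,\qquad v_n=v_{n-1}f_n^{1/2}\hat e_n.\tag{3.4}$$
Thus $v_n^*v_n=\hat e_n$, and the projections $v_nv_n^*$ decrease and satisfy the relations for $\mathcal E^f$. This defines $\sigma_f$. The same construction for the density $(1/f_n)_n$ of $\mathcal E^f$ gives its inverse. ∎

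Give the set of systems the topology of pointwise norm convergence of each $L_n$. It is metrizable, because the $L_n$ are contractions on separable spaces. Convergence in it implies pointwise norm convergence of each $E_n$.

**3.5. Proposition.** *If $\mathcal E$ and $\mathcal E'$ have the same supports, then $\mathcal E'$ is a limit of systems of the form $\mathcal E^f$.*

*Proof.* The $f_n$ can be chosen independently of each other, so fix $n$ and write $L=L_n$ and $L'=L_n'$. Let $F\subseteq A_{n-1}$ be finite and let $\varepsilon>0$. Choose a finite partition of unity $(\phi_i)$ on $X_{n-1}$, and points $z_i$, such that $|a-a(z_i)|\le\varepsilon$ on the support of $\phi_i$ for all $a\in F$. For $\delta>0$, put
$$g_\delta=\delta+\sum_i\phi_i\,\frac{L'(\phi_i)}{L(\phi_i)+\delta},\qquad t_{i,\delta}=\frac{L(\phi_i)L'(\phi_i)}{L(\phi_i)+\delta}.$$
The hypothesis on supports says that $L(\phi_i)$ and $L'(\phi_i)$ have the same zeros. So $t_{i,\delta}$ increases pointwise to $L'(\phi_i)$ as $\delta\downarrow0$, and the convergence is uniform by Dini's theorem. In particular $L(g_\delta)=\delta+\sum_it_{i,\delta}\to1$ uniformly. For $a\in F$ we have
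$$\Big\|L(g_\delta a)-\sum_ia(z_i)t_{i,\delta}\Big\|\le\delta\|a\|+\varepsilon,\qquad\Big\|L'(a)-\sum_ia(z_i)L'(\phi_i)\Big\|\le\varepsilon.$$
For small $\delta$, the strictly positive function $f_n=g_\delta/L(g_\delta)$ therefore satisfies $L(f_n)=1$ and $\|L(f_na)-L'(a)\|<3\varepsilon$ for all $a\in F$. ∎

We have no uniform bound on these densities. The next proof needs none, because they enter only through the partial isometries $f_n^{1/2}\hat e_n$.

**3.6. Proposition.** *Let $f^k$ be densities for $\mathcal E$ such that $\mathcal E^{f^k}\to\mathcal E$, and fix $N$. Then there are unitaries $V_k\in\mathcal T(\mathcal R,\mathcal E)$ such that*
$$V_k^*aV_k\to a\quad(a\in A),\qquad\qquad V_k^*\sigma_{f^k}(\hat e_n)V_k\to\hat e_n\quad(n\le N).$$

*Proof.* Fix $n\ge1$, and put $x=\hat e_n$ and $y_k=(f_n^k)^{1/2}\hat e_n$. These partial isometries satisfy $\hat e_{n-1}x=x$ and $\hat e_{n-1}y_k=y_k$.

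Let $c\in\mathcal T_{n-1}$. By (3.1), and because $A_{n-1}\hat e_{n-1}$ is closed, we have $\hat e_{n-1}c\,\hat e_{n-1}=a\hat e_{n-1}$ for some $a\in A_{n-1}$. Therefore
$$y_k^*cy_k=L_n(f_n^ka)\hat e_n\longrightarrow L_n(a)\hat e_n=x^*cx.$$
Since $A$ is commutative, we also have
$$x^*cy_k=L_n\big((f_n^k)^{1/2}a\big)\hat e_n=y_k^*cx.$$
Let $s_n\in\mathcal T(\mathcal R,\mathcal E)_\infty$ be the class of $(y_k)_k$. Lemma (2.1) gives a sequence of unitaries whose class $W_n$ commutes with $\mathcal T_{n-1}$ and satisfies $W_n\hat e_n=s_n$.

Put $V=W_1W_2\cdots W_N$, which commutes with $A$. Since $s_n=\hat e_{n-1}s_n$, induction gives
$$W_1\cdots W_n\hat e_n=s_1s_2\cdots s_n.$$
As $W_{n+1},\dots,W_N$ commute with $\hat e_n$, it follows that
$$V\hat e_nV^*=(s_1\cdots s_n)(s_1\cdots s_n)^*,\qquad n\le N.$$
By (3.4), the right hand side is the class of $(\sigma_{f^k}(\hat e_n))_k$. So we may take for $(V_k)_k$ a sequence of unitaries representing $V$. ∎

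*Proof of (1.4.a).* Let $\Lambda$ be the space of systems with the given supports. Call two of them equivalent if one is obtained from the other by a density. Let $\mathcal F$ be the free \*-algebra over $\mathbb Q(\sqrt{-1})$ on a countable dense subset of $A$ and a set of symbols $\mathcal P=\{q_n\}_n$. Let $\pi_{\mathcal E}:\mathcal F\to\mathcal T(\mathcal R,\mathcal E)$ be the evaluation map with $q_n\mapsto\hat e_n$.

Condition (2.2.i) is (3.5). Condition (2.2.iii) follows from (3.3) and (3.6), with $\theta_k=V_k^*\sigma_{f^k}(\,\cdot\,)V_k$, because a finite subset of $\mathcal F$ involves only finitely many $q_n$.

For (2.2.ii), suppose that $\mathcal E^k\to\mathcal E$. In the quotient
$$\prod_k\mathcal T(\mathcal R,\mathcal E^k)\Big/\bigoplus_k\mathcal T(\mathcal R,\mathcal E^k),$$
the sequences $(a)_k$ and $(\hat e_n)_k$ satisfy the relations for $\mathcal E$. By universality, $\limsup_k\|\pi_{\mathcal E^k}(x)\|\le\|\pi_{\mathcal E}(x)\|$ for every $x\in\mathcal F$.

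Lemma (2.2) now gives a marked isomorphism $\mathcal T(\mathcal R,\mathcal E')\to\mathcal T(\mathcal R,\mathcal E)$. Equivalent projections generate the same ideal, so this isomorphism matches the ideals $I_n$ of the two algebras. By (3.2) it matches the redundancy ideals, and hence it induces an isomorphism of the quotients. ∎

## 4. Finite dimensional subalgebras of $C^*(\mathcal R,\mathcal E)$

In this section $X$ is totally disconnected. Suppose that $\mathcal E$ is fully supported. Any open subset of $X_n$ has the form $U=\{a>0\}$ with $0\le a\in A_n$, and then $p_{n+1}(U)=\{E_{n+1}(a)>0\}$. So the $p_n$ are open.

From now on we assume that the $p_n$ are open, and we fix partitions as in (1.2). By (1.4.a), it remains to construct one fully supported system and to compute its algebra.

**4.1. Proposition.** *There is a fully supported system, and there are constants $t(U)>0$, such that*
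$$L_{n+1}(1_U)=t(U)\,1_{U^+}$$
*whenever $U\in P_n^N$ and $n<N$.*

*Proof.* Fix $n$. For $U\in P_n^{n+1}$, let $1/t(U)$ be the number of cells in $P_n^{n+1}$ with the same image as $U$. If $N>n$ and $U'\in P_n^{N+1}$ is contained in $U\in P_n^N$, put
$$t(U')=t(U)/c(U,U'^+).$$
Grouping the cells $U'\subseteq U$ according to their images, we find that
$$\sum_{U'\subseteq U}t(U')1_{U'^+}=t(U)1_{U^+}.$$
The formula in the statement therefore defines a linear map on the locally constant functions on $X_n$. This map is positive and unital, so it extends to $A_n$.

For $y\in X_{n+1}$, the measure $a\mapsto L_{n+1}(a)(y)$ gives positive mass to a cell exactly when the cell meets $p_{n+1}^{-1}(y)$. Its support is thus this fibre, and in particular $L_{n+1}$ is a conditional expectation. Finally, if $0\le a\in A$ and $a(x)>0$, then $E_n(a)(x)>0$ for every $n$, by induction. So the system is fully supported. ∎

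Let $\mathcal E$ be this system; it is faithful. For faithful systems, [EL: 3.6] shows that the subalgebra of $C^*(\mathcal R,\mathcal E)$ generated by $A$ and $e_0,\dots,e_n$ acts faithfully on the Hilbert $A_n$-module obtained by completing $A$ for the inner product $E_n(a^*b)$. Here $A$ acts by multiplication and $e_j$ acts as $E_j$. Evaluating at the vector $1$, we obtain
$$ae_n\neq0\quad\text{whenever }0\ne a\in A.\tag{4.2}$$

Let $D_N$ be the span of the $1_U$ with $U\in P_0^N$. It contains $1_W$ for every cell $W$ of stage $N$. By (4.1), for $n\le N$, the space $E_n(D_N)$ is spanned by the $1_W$ with $W\in P_n^N$. It follows from (3.1) that
$$B_N=\operatorname{span}\{ae_nb:a,b\in D_N,\ n\le N\}$$
is a finite dimensional C\*-algebra. Moreover $B_0=\mathbb C1$, the $B_N$ increase, and their union is dense in $C^*(\mathcal R,\mathcal E)$.

For $U\in P_n^N$, consider the projection $g_U=1_Ue_n$. If $n<N$, the element $s_U=t(U)^{-1/2}1_Ue_{n+1}$ of $B_N$ satisfies
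$$s_U^*s_U=g_{U^+},\qquad g_Us_U=s_U.$$
We define projections $d_U\le g_U$ by putting $d_U=g_U-s_Us_U^*$ if $n<N$, and $d_U=g_U$ if $n=N$.

**4.3. Lemma.** *The projection $d_U$ is nonzero exactly when $U$ is a vertex of $\mathcal D(\mathcal R)$. The nonzero $d_U$ of stage $N$ are minimal projections of $B_N$, one in each simple summand.*

*Proof.* If $U$ has depth $N$, then $d_U\ne0$ by (4.2). Suppose that $U$ has depth $n<N$. For $a\in A$ and $b=E_n(a)$, formula (3.1) gives
$$d_Uae_{n+1}=1_U\big(b-t(U)^{-1}L_{n+1}(1_Ub)\big)e_{n+1}.\tag{$\dagger$}$$
At a point of $U$, the function $t(U)^{-1}L_{n+1}(1_Ub)$ is an average of $b$ over the intersection of $U$ with the fibre of $p_{n+1}$ through that point. So, by (4.2), the expression $(\dagger)$ vanishes exactly when $b$ is constant on each such intersection.

If $p_{n+1}$ is not injective on $U$, this fails for some $a\in A_n$, and hence $d_U\ne0$. If it is injective, the function on the right of $(\dagger)$ is zero for every $a$. The same computation in $\mathcal T(\mathcal R,\mathcal E)$ then shows that $1_U\hat e_n-t(U)^{-1}1_U\hat e_{n+1}1_U$ annihilates $\hat K_{n+1}$, and hence $d_U=0$. This proves the first assertion.

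For $a\in D_N$ the function $b$ is constant on $U$, so $(\dagger)$ also gives
$$d_UD_Ne_m=0\quad\text{for }m>n.\tag{$\ddagger$}$$
Now let $U$ and $W$ be cells of stage $N$, of depths $n\le n'$. Let $z=ae_ma'$, with $a,a'\in D_N$ and $m\le N$. There are three cases.

- If $m>n$, then $d_Uz=0$ by $(\ddagger)$.
- If $m\le n<n'$, then $d_Uze_{n'}=d_UaE_m(a')e_{n'}=0$ by $(\ddagger)$, so $d_Uzd_W=0$.
- If $m\le n=n'$, then $g_Uzg_W=1_U1_WE_n(aE_m(a'))e_n$. This is zero if $U\ne W$, and a scalar multiple of $g_U$ if $U=W$.

Thus $d_UB_Nd_U=\mathbb Cd_U$, and $d_UB_Nd_W=0$ for $U\ne W$. So the nonzero $d_U$ are minimal and lie in distinct summands.

In $K_0(B_N)$ we have $[g_U]=[d_U]+[g_{U^+}]$ when $U$ has depth less than $N$. Iterating until depth $N$ is reached, we get
$$[g_U]=[d_U]+[d_{U^+}]+[d_{U^{++}}]+\cdots.\tag{4.4}$$
The $g_U$ with $U\in P_0^N$ add up to $1$. Hence every summand of $B_N$ contains a nonzero $d_U$. ∎

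*Proof of (1.4.b).* Only the multiplicities of the inclusion $B_N\subseteq B_{N+1}$ remain to be found. For $U\in P_n^N$, the projection $g_U$ is the sum of the $g_{U'}$ over the cells $U'\in P_n^{N+1}$ contained in $U$. By (4.4) at stage $N+1$,
$$[g_U]=\sum_Wc(U,W)[d_W]\quad\text{in }K_0(B_{N+1}),$$
where $W$ runs over the vertices at level $N+1$. Now $[d_U]$ equals $[g_U]$ if $n=N$, and $[g_U]-[g_{U^+}]$ if $n<N$. By (4.3), the multiplicities are therefore the numbers in (1.3). ∎

The dimension group can be described without reference to the partitions. For a clopen set $U\subseteq X_n$, write $[U]_n$ for its characteristic function in the $n$-th summand of $\bigoplus_nC(X_n,\mathbb Z)$.

**4.5. Corollary.** *If $X$ is totally disconnected and $\mathcal E$ is fully supported, then*
$$K_0\big(C^*(\mathcal R,\mathcal E)\big)\cong\Big(\bigoplus_{n\ge0}C(X_n,\mathbb Z)\Big)\Big/H,$$
*where $H$ is generated by the elements $[U]_n-[p_{n+1}(U)]_{n+1}$ with $U$ clopen and $p_{n+1}$ injective on $U$. The order unit is $[X]_0$. The positive cone is generated by the elements $[U]_n$ and $[U]_n-[p_{n+1}(U)]_{n+1}$, for all $n$ and all clopen $U\subseteq X_n$.*

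*Proof.* The subgroup spanned by the cells of stage $N$ has a basis consisting of the $[U]_N$ and of the $[U]_n-[U^+]_{n+1}$ with $n<N$. The map $[U]_n\mapsto[g_U]$ sends this basis to the $[d_U]$. So (4.3) shows that it is onto $K_0(B_N)$, and determines its kernel and the positive cone. These maps are compatible as $N$ grows, which gives the statement with cells in place of clopen sets.

Any clopen $U$ is a union of cells of a single stage. If $p_{n+1}$ is injective on $U$, these cells have disjoint images, so the relation for $U$ is a sum of relations for cells. In general, selecting one of these cells over each cell of $p_{n+1}(U)$ shows that $[U]_n-[p_{n+1}(U)]_{n+1}$ is positive. ∎

**4.6. Examples.** (i) *Faithfulness does not suffice in (1.4).* Let $Y$ be the Cantor set and let $X=Y\times\{0,1\}$. For $n\ge1$, let $X\to X_n=Y$ be the projection, and put
$$E_n(a)(y)=(1-h(y))\,a(y,0)+h(y)\,a(y,1),$$
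where $h:Y\to[0,1/2]$ is continuous. If $h=1/2$, then (4.5) shows that the class of the unit is divisible by $2$, so $C^*(\mathcal R,\mathcal E)$ has no character. If $h$ vanishes at exactly one point $y_0$, the system is still faithful. But now $a\mapsto a(y_0,0)$, $\hat e_n\mapsto1$ defines a character, and this character vanishes on the redundancy ideal.

(ii) *The isomorphism need not preserve $C(X)$.* Let $X$ be the Cantor set. For $n\ge1$, let $R_n=X\times X$ and let $E_n$ be integration against a probability measure $\nu$ of full support. By [EL: 3.6], the algebra is $C(X)+\mathcal K(L^2(\nu))$. An isomorphism between two such algebras preserves the compact operators, so it is implemented by a unitary. If it also preserves $C(X)$, it extends to an isomorphism $L^\infty(\nu)\cong L^\infty(\nu')$. This is impossible when exactly one of the two measures has atoms.

## 5. The case of groupoids

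We finish by proving (1.5). Let $G$ be as in that statement, with range and source maps $r$ and $s$. Let $\Lambda$ be the set of its left Haar systems in the sense of [R]. Thus $\lambda\in\Lambda$ is a left invariant family of Radon measures $\lambda^u$, with support $r^{-1}(u)$, such that
$$\lambda(g):u\mapsto\int g\,d\lambda^u$$
is continuous for every $g\in C_c(G)$. We use the operations
$$(g*_\lambda h)(\gamma)=\int g(\eta)h(\eta^{-1}\gamma)\,d\lambda^{r(\gamma)}(\eta),\qquad g^*(\gamma)=\overline{g(\gamma^{-1})},$$
and the norms
$$\|g\|_{I,\lambda}=\max\big\{\|\lambda(|g|)\|_\infty,\|\lambda(|g^*|)\|_\infty\big\},\qquad\|g\|_{2,\lambda}=\|\lambda(|g^*|^2)\|_\infty^{1/2}.$$
The full norm is the largest C\*-seminorm on $(C_c(G),*_\lambda)$ dominated by $\|\cdot\|_{I,\lambda}$. The reduced norm of $g$ is
$$\sup\big\{\|g*_\lambda\xi\|_{2,\lambda}/\|\xi\|_{2,\lambda}:0\ne\xi\in C_c(G)\big\},\tag{5.1}$$
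and it too is dominated by $\|\cdot\|_{I,\lambda}$ (see [R] and [KS]). Fix one of these two kinds of norm, denote it by $\|\cdot\|_\lambda$, and let $B_\lambda$ be the completion.

Write $g_k\rightrightarrows g$ if $g_k\to g$ uniformly with supports in a fixed compact set. By second countability there is a countable set $S\subseteq C_c(G)$ such that every element of $C_c(G)$ is the limit, in this sense, of a sequence in $S$. We may assume that for each compact $K$ there is $g\in S$ with $g\ge1_K$. Give $\Lambda$ the metrizable topology defined by the maps $\lambda\mapsto\lambda(g)\in C_0(G^{(0)})$, for $g\in S$.

**5.2. Lemma.** *Suppose that $\lambda_k\to\lambda$, $g_k\rightrightarrows g$ and $h_k\rightrightarrows h$. Then $\lambda_k(g_k)\to\lambda(g)$ uniformly, and $g_k*_{\lambda_k}h_k\rightrightarrows g*_\lambda h$. In particular $\|g_k\|_{I,\lambda_k}\to\|g\|_{I,\lambda}$ and $\|g_k\|_{2,\lambda_k}\to\|g\|_{2,\lambda}$.*

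*Proof.* By the choice of $S$, we have $\sup_{k,u}\lambda_k^u(K)<\infty$ for every compact $K$. The first assertion follows by approximating $g$ from $S$, and it implies the assertions about norms.

The convolutions are supported in a fixed compact set, and the same bound allows us to assume that $g_k=g$ and $h_k=h$. The function $(\eta,\gamma)\mapsto g(\eta)h(\eta^{-1}\gamma)$ is continuous and compactly supported on the closed set $\{r(\eta)=r(\gamma)\}$. Extend it to an element of $C_c(G\times G)$. The extension is a uniform limit of finite sums $\sum_ia_i(\eta)b_i(\gamma)$, with $a_i,b_i\in C_c(G)$ supported in a fixed compact set. For such a sum the integral is $\sum_i\lambda_k(a_i)(r(\gamma))\,b_i(\gamma)$, which converges uniformly by the first assertion. ∎

We also need the usual approximate unit of [R: II.1], in the following form.

**5.3. Lemma.** *Given $\lambda\in\Lambda$ and a finite set $F\subseteq C_c(G)$, there are nonnegative $h_l\in C_c(G)$ with $g*_\lambda h_l\rightrightarrows g$ for all $g\in F$.*

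*Proof.* Let $Z\subseteq G^{(0)}$ be a nonempty compact set containing $s(\operatorname{supp}g)$ for all $g\in F$. Let $(O_l)$ be a decreasing basis of relatively compact open neighborhoods of $Z$ in $G$. Choose $c_l\ge0$ in $C_c(O_l)$, strictly positive on $Z$, and define $h_l$ by
$$h_l^*(\eta)=\frac{c_l(\eta)}{\max\{\lambda(c_l)(r(\eta)),\ \min_Z\lambda(c_l)\}}.$$
Then $\lambda(h_l^*)\le1$, with equality on $Z$. By invariance,
$$(g*_\lambda h_l-g)(\gamma)=\int\big(g(\gamma\eta)-g(\gamma)\big)h_l^*(\eta)\,d\lambda^{s(\gamma)}(\eta).$$
For $\eta\in O_l$, the difference $g(\gamma\eta)-g(\gamma)$ vanishes unless $\gamma$ lies in a fixed compact set. It tends to zero uniformly as $l\to\infty$, because every sequence $\eta_l\in O_l$ is relatively compact and has only units as cluster points. ∎

Let $f$ be a continuous positive function on $G^{(0)}$ such that $f$ and $1/f$ are bounded. The measures $f(s(\eta))\,d\lambda^u(\eta)$ form a Haar system, which we denote by $f\lambda$. Declaring $f\lambda\sim\lambda$ defines an equivalence relation on $\Lambda$. For a function $w$ on $G^{(0)}$, put $(wg)(\gamma)=w(r(\gamma))g(\gamma)$ and $(gw)(\gamma)=g(\gamma)w(s(\gamma))$.

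**5.4. Lemma.** *With $w=f^{1/2}$, the map $g\mapsto wgw$ extends to an isomorphism $\sigma_f:B_{f\lambda}\to B_\lambda$.*

*Proof.* Since $g*_{f\lambda}h=(gw)*_\lambda(wh)$, the map is a \*-isomorphism of the convolution algebras. Both it and its inverse are bounded for the $I$-norms. A C\*-seminorm dominated by a multiple of the $I$-norm is dominated by the $I$-norm itself, as one sees by applying it to the $2^m$-th power of $g^**g$ and letting $m\to\infty$. This settles the full case.

The reduced case follows from (5.1) and the identities
$$\|w\xi\|_{2,\lambda}=\|\xi\|_{2,f\lambda},\qquad w(g*_{f\lambda}\xi)=(wgw)*_\lambda(w\xi).\qquad∎$$

**5.5. Proposition.** *Every equivalence class is dense in $\Lambda$.*

*Proof.* Let $\lambda,\mu\in\Lambda$ and let $F\subseteq S$ be finite. Take $h_l$ as in (5.3), and put $f_l=\mu(h_l)+1/l$. The invariance of $\mu$ and Fubini's theorem give
$$\int g(\eta)\,\mu(h_l)(s(\eta))\,d\lambda^u(\eta)=\iint g(\eta)h_l(\eta^{-1}\gamma)\,d\mu^u(\gamma)\,d\lambda^u(\eta)=\mu(g*_\lambda h_l)(u).$$
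Hence, for $g\in F$, the functions $(f_l\lambda)(g)=\mu(g*_\lambda h_l)+\lambda(g)/l$ converge uniformly to $\mu(g)$. ∎

**5.6. Proposition.** *Suppose that $\lambda_k=f_k\lambda\to\lambda$, and let $F\subseteq C_c(G)$ be finite. Then there are isomorphisms $\theta_k:B_{\lambda_k}\to B_\lambda$ with $\theta_k(g)\to g$ for all $g\in F$.*

*Proof.* Put $w_k=f_k^{1/2}$. For $g,h\in C_c(G)$, Lemma (5.2) gives
$$(w_kg)^**_\lambda(w_kh)=g^**_{\lambda_k}h\longrightarrow g^**_\lambda h\quad\text{in }B_\lambda.$$
In particular $(w_kg)_k$ is bounded in $B_\lambda$. Since $w_k$ is real, we also have
$$g^**_\lambda(w_kh)=(w_kg)^**_\lambda h.$$
Take $h_l$ as in (5.3), and apply (2.1) in the unitization of $B_\lambda$, with $C=\mathbb C1$. We obtain unitaries $V_k$ such that $\|V_kx-w_kx\|_\lambda\to0$ for every $x$ in the countable set $F\cup\{h_l^*\}_l$.

Put $\theta_k=V_k^*\sigma_{f_k}(\,\cdot\,)V_k$. For $g\in F$ we have
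$$\sigma_{f_k}(g*_\lambda h_l)=(w_kg)*_\lambda(w_kh_l^*)^*,$$
so $\theta_k(g*_\lambda h_l)\to g*_\lambda h_l$ as $k\to\infty$, for each $l$. Since $\theta_k$ is isometric and the C\*-norms are dominated by the $I$-norms, (5.2) gives
$$\limsup_k\|\theta_k(g)-g\|_\lambda\le2\,\|g-g*_\lambda h_l\|_{I,\lambda}.$$
The right hand side tends to zero as $l\to\infty$. ∎

*Proof of (1.5).* Let $\mathcal F$ be the free non-unital \*-algebra over $\mathbb Q(\sqrt{-1})$ on $S$, and let $\mathcal P$ be empty. Let $\pi_\lambda:\mathcal F\to C_c(G)\subseteq B_\lambda$ be evaluation using $*_\lambda$. Conditions (2.2.i) and (2.2.iii) follow from (5.5) and (5.6).

Suppose that $\lambda_k\to\lambda$. By (5.2), we have $\pi_{\lambda_k}(x)\rightrightarrows\pi_\lambda(x)$ for $x\in\mathcal F$, and hence $\|\pi_{\lambda_k}(x)-\pi_\lambda(x)\|_{\lambda_k}\to0$. To verify (2.2.ii), it is therefore enough to consider $\lambda\mapsto\|g\|_\lambda$ for a fixed $g\in C_c(G)$.

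In the reduced case, (5.1) and (5.2) express this function as a supremum of continuous functions. So it is lower semicontinuous.

In the full case, (5.2) shows that $g\mapsto(g)_k$ is a \*-homomorphism from $(C_c(G),*_\lambda)$ to $\prod_kB_{\lambda_k}/\bigoplus_kB_{\lambda_k}$ which is contractive for $\|\cdot\|_{I,\lambda}$. Thus $\limsup_k\|g\|_{\lambda_k}\le\|g\|_\lambda$, and the function is upper semicontinuous.

In both cases (2.2) applies, and the algebras $B_\lambda$ are all isomorphic. ∎
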